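\documentclass[onecolumn,pra]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{Fourth-order spin chain for strongly interacting one-dimensional mixtures with s-wave and p-wave interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider uniform one-dimensional Bose-Fermi and spin-$1/2$ Fermi mixtures with strong s-wave repulsion and weak p-wave interactions. These gases are in general not integrable, and their description by an $XXZ$ chain holds only to first order in the small couplings. We obtain the effective spin Hamiltonian in closed form through fourth order, for every particle number $N\geq4$, any number of components and arbitrary ratios of the couplings. At fixed $N$ we prove that it gives all levels of the lowest multiplet with an error of fifth order. The third order produces next-nearest-neighbor and four-spin exchange, and the fourth order contains the square of the energy current of the chain. As an application, we locate the magnetic transition for unequal intra-component couplings. It is shifted by a pressure-dependent amount, and through fourth order it occurs at the same coupling for all compositions.
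\end{abstract}

\maketitle

\section{Introduction}
Cold atoms in tight waveguides can be brought close to the Tonks-Girardeau (TG) limit of infinite repulsion \cite{Girardeau,TGexp}. In this limit all spin orderings of a multi-component gas have the same energy. To first order in the inverse coupling, the degeneracy is removed by a nearest-neighbor spin chain \cite{Zinner,Deuretzbacher,Pu,YangCui}, which has been observed with a few fermions \cite{Murmann}. Hu, Pan and Chen \cite{HPC} showed that a weak p-wave interaction enters this chain on the same footing as the inverse s-wave coupling. They derived $XXZ$ models for Bose-Fermi and Fermi-Fermi mixtures. For equal intra-component parameters they found a transition from an antiferromagnetic (AFM) to a ferromagnetic (FM) state.

Later work explored the magnetism induced by p-wave interactions \cite{YangGuanCui,Jiang} and treated mixtures on a ring \cite{Ring}. Agerskov, Reuvers and Solovej gave a rigorous derivation of the spin-chain term in the energy of a dilute Fermi gas \cite{ARS}. These treatments are all of first order, and the usual pseudopotential is designed for that order only \cite{Sen}. Higher orders are known for the models solved by the Bethe ansatz \cite{LL,McGuire,Yang,GuanMa}. They have also been studied for one impurity among a few trapped fermions \cite{Gharashi} and for single-component gases \cite{Granet}. A mixture with generic couplings violates the Yang-Baxter equation and shows three-body diffraction \cite{Lamacraft}. We know of no earlier third- or fourth-order effective Hamiltonian for such a gas.

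In this work we derive that Hamiltonian for particles on a ring. We first show that it is a universal polynomial in the matrices that describe the collisions of neighboring particles. Symmetry restricts this polynomial strongly. Moreover, the failure of the Yang-Baxter equation begins at third order and adds no independent term through fourth order. Only four constants remain, and McGuire's solution for a single impurity \cite{McGuire} fixes all of them. The idea of determining a spin chain from its general structure and a few known energies has been used before in gauge theory \cite{BKS}.

Section II introduces the model, states and derives the expansion, and applies it to the Bose-Fermi mixture. Section III treats the spin-$1/2$ Fermi gas and gives an independent check. Section IV is a summary. The error estimate and the structure of the fourth order are proved in two appendices.

\section{Bose-Fermi mixture beyond first order}
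\subsection{Model and expansion around the TG limit}
We take $N\geq4$ particles of equal mass on a ring of length $L$, with $\hbar=m=1$. The interactions are the contact conditions of Ref.~\cite{HPC}. If $r$ is the relative coordinate of a pair, an s-wave coupling $g$ makes $\partial_r\Psi$ jump by $g\Psi$ at $r=0$. A p-wave coupling $g_{ff}$ makes $\Psi$ jump by $4g_{ff}\partial_r\Psi$.

We order the particles, put $x_{N+1}=x_1+L$, and remove the center of mass. All energies below are those of the relative motion. The gaps $r_m=x_{m+1}-x_m$ range over the simplex $\Omega=\{r_m\geq0,\ \sum_mr_m=L\}$, and the wavefunction $\Phi$ is a vector in the spin space of the ordered particles. The eigenvalue problem becomes
\begin{equation}
H_0\Phi\equiv-\tfrac12\nabla^2\Phi=E\Phi\ \ \text{in }\Omega,\qquad
\Phi=A_mD_m\Phi\ \ \text{at }r_m=0, \label{model}
\end{equation}
where $D_m=\partial_{m+1}-\partial_m$ and indices are taken modulo $N$. For the Bose-Fermi mixture,
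\begin{equation}
A_m=a_1P^{bb}_{m}+a_2P^{ff}_{m}+bP^{t}_{m},\qquad
a_1=\frac1{g_{bb}},\quad a_2=g_{ff},\quad b=\frac1{g_{bf}} . \label{ABF}
\end{equation}
The projectors act on particles $m$ and $m+1$, and $P^t$ projects on $(|bf\rangle+|fb\rangle)/\sqrt2$. On the closing bond $m=N$, the exchange part of $P^t$ carries a sign that depends on the number of fermions and on their boundary condition.

The derivation uses only two properties of the $A_m$. They are nonnegative Hermitian matrices on a spin space of finite dimension $n_s$, and $[A_m,A_n]=0$ unless $n=m\pm1$. It therefore covers any number of components and either statistics. The small parameter is $\epsilon=\max_m\|A_m\|/L$.

At $\epsilon=0$ the lowest level is $n_s$-fold degenerate. Its spatial part $\Psi_0$, chosen positive and normalized on $\Omega$, is the Slater determinant with momenta $k_j^0=\pi(2j-N-1)/L$. Its energy is $E_0=p_2/2$, where $p_n=\sum_j(k_j^0)^n$. We need
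\begin{equation}
p_2=\frac{\pi^2N(N^2-1)}{3L^2},\qquad
p_4=\frac{\pi^4N(N^2-1)(3N^2-7)}{15L^4},\qquad w=\frac{p_2^2}{N},
\end{equation}
and the spin operators
\begin{gather}
\hat A=\sum_mA_m,\qquad J_m=[A_m,A_{m+1}],\qquad \hat J=\sum_mJ_m,\notag\\
U_m=[A_m,[A_m,A_{m+1}]]+[A_{m+1},[A_{m+1},A_m]],\qquad
T_m=[A_{m-1},[A_{m+1},A_m]] .
\end{gather}

Our main result is the following. \textit{At fixed $N$, $n_s$ and $L$, the $n_s$ lowest eigenvalues of Eq.~(\ref{model}) agree up to $O(\epsilon^5)$ with those of}
\begin{equation}
H_{\rm eff}=\frac{E_0}{(1+2\hat A/L)^2}+\frac{Q}{L}-\frac{5\{\hat A,Q\}}{L^2}-\frac{10(p_4-w)}{L^2}\hat J^2 , \label{main}
\end{equation}
\textit{where}
\begin{gather}
Q=\sum_m\left(c_1A_m^3+c_2U_m+c_3T_m\right), \label{Q}\\
c_1=\tfrac23p_4+2w,\qquad c_2=\tfrac23p_4,\qquad c_3=4w-\tfrac83p_4 . \label{c}
\end{gather}
\textit{The error is uniform in the ratios of the couplings.}

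The linear term $-4E_0\hat A/L$ is the usual spin chain. The first term of Eq.~(\ref{main}) as a whole is the familiar hard-rod energy \cite{Girardeau,LL}, with the rod length replaced by the operator $-2A_m$. The remaining terms describe how the gas differs from hard rods. Note that $i\hat J$ is Hermitian and proportional to the energy current of the first-order chain.

\subsection{Variational calculation}
For matrix-valued functions we write $\langle f,g\rangle=\int_\Omega f^\dagger g$ and $(f,g)_m=2^{-3/2}\int_{r_m=0}f^\dagger g\,dS$. Problem (\ref{model}) is defined by the quadratic form
\begin{equation}
\mathcal E[f,g]=\tfrac12\langle\nabla f,\nabla g\rangle+\sum_m(f,A_m^{-1}g)_m ,
\end{equation}
on $H^1$ functions whose values on the wall $r_m=0$ lie in the range of $A_m$. Since $D_m$ is $\sqrt2$ times the inward normal derivative, Green's formula reads
\begin{equation}
\mathcal E[f,g]=\langle f,H_0g\rangle+\sum_m(f,A_m^{-1}g-D_mg)_m . \label{green}
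\end{equation}

We use the trial states $\Phi\chi$, where $\chi$ is any spin vector and $\Phi=\Psi_0+\Psi_1+\Psi_2$. The matrix $\Psi_n$ has degree $n$ in the $A_m$. For $n=1,2$ it is defined by
\begin{equation}
(H_0-E_0)\Psi_n=\sum_{j=1}^n\Psi_{n-j}h_j,\qquad
\Psi_n|_{r_m=0}=A_mD_m\Psi_{n-1},\qquad\langle\Psi_0,\Psi_n\rangle=0, \label{rec}
\end{equation}
where the constant matrix $h_n$ is fixed by solvability. On wall $m$ we have $\Phi=A_m\eta_m$ with $\eta_m=D_m(\Psi_0+\Psi_1)$. Hence
\begin{equation}
\mathcal M=\mathcal E[\Phi,\Phi]=\tfrac12\langle\nabla\Phi,\nabla\Phi\rangle+\sum_m(\eta_m,A_m\eta_m)_m,
\qquad\mathcal N=\langle\Phi,\Phi\rangle \label{MN}
\end{equation}
are polynomials in the $A_m$. Appendix A shows that the eigenvalues of $h=\mathcal N^{-1/2}\mathcal M\mathcal N^{-1/2}$ are exact up to $O(\epsilon^5)$.

We shall not evaluate the integrals in $h$. It is enough to know that its coefficients are real and depend only on $N$ and $L$. We may thus regard the $A_m$ as abstract letters that commute unless they are adjacent. By construction, $h$ is invariant under reversal of all words, which is Hermitian conjugation. It is also invariant under $m\to m+1$ and $m\to-m$, which are isometries of $\Omega$.

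First let the $A_m$ be positive numbers $\alpha_m$. The enlarged simplex $r_m\geq-2\alpha_m$ is similar to $\Omega$, with length $L'=L+2\sum_m\alpha_m$. Its normalized Dirichlet ground state $\Psi'$ has energy $E_0(L/L')^2$ and is odd under reflection in each displaced wall. On the original wall $m$, therefore,
\begin{equation}
\Psi'=\alpha_mf_1+O(\alpha_m^3),\qquad
\alpha_m^{-1}\Psi'-D_m\Psi'=-\tfrac13\alpha_m^2f_3+O(\alpha_m^4), \label{mismatch}
\end{equation}
where $f_j=D_m^j\Psi'$ is evaluated at the nearest point of the displaced wall plane. The mismatch is $O(\epsilon^2)$, so by Appendix A the Rayleigh quotient of $\Psi'$ is also exact up to $O(\epsilon^5)$. By Eq.~(\ref{green}), wall $m$ adds $-\alpha_m^3(f_1,f_3)_m/3$ to it.

This integral may be taken over the face of the enlarged simplex at a cost $O(\epsilon^2)$. Indeed, the two regions differ by strips of width $O(\epsilon)$ on which $f_1=O(\epsilon)$. The integral is then independent of $m$ and scales as $L'^{-5}$. The norm of $\Psi'$ on $\Omega$ is $1+O(\epsilon^3)$. For commuting letters we obtain
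\begin{equation}
h=E_0\left(\frac{L}{L'}\right)^2+\frac{c_1}{L}\left(\frac{L}{L'}\right)^5\sum_m\alpha_m^3+O(\epsilon^5), \label{scalar}
\end{equation}
with some constant $c_1$.

Next we find the terms that vanish for commuting letters. In degree two these are combinations of the $J_m$, which are odd under reversal and cannot occur. In degree three we consider each choice of three letters separately.

(i) If $A_m$ occurs twice and a neighbor $A_n$ once, the reversal-invariant combinations are $A_m^2A_n+A_nA_m^2$ and $A_mA_nA_m$. Only multiples of $[A_m,[A_m,A_n]]$ vanish for commuting letters.

(ii) Three consecutive letters form four distinct words and two invariant combinations. Only multiples of $T_m$ vanish for commuting letters.

(iii) Any other choice gives one word, or two words exchanged by reversal, and contributes nothing.

Rotations and reflections make the coefficients uniform. The cubic part of $h$ is therefore that of Eq.~(\ref{main}), with $Q$ of the form (\ref{Q}). Appendix B shows that, after a unitary transformation, the quartic part is also that of Eq.~(\ref{main}), with an undetermined constant $\lambda$ multiplying $\hat J^2$.

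To fix $c_1$, $c_2$, $c_3$ and $\lambda$, we take one impurity in an ideal Fermi gas. Let $|m\rangle$ be the state with the impurity in place $m$. Then $A_m=b|t_m\rangle\langle t_m|$ with $|t_m\rangle=(|m\rangle+|m+1\rangle)/\sqrt2$. We allow a twisted boundary condition for the impurity. This only inserts a phase on the closing bond, and it makes every spin wave number $q$ available. Put $z=\cos^2(q/2)$. From $\langle t_m|t_{m+1}\rangle=1/2$ and $|\langle q|t_m\rangle|^2=2z/N$ we find the eigenvalues
\begin{gather}
\hat A=2bz,\qquad\sum_mA_m^3=2b^3z,\qquad\hat J^2=-16b^4z^3(1-z),\notag\\
\sum_mU_m=b^3(8z^2-6z),\qquad\sum_mT_m=-b^3(8z^3-8z^2+z). \label{magnon}
\end{gather}

The exact solution of this problem \cite{McGuire,Yang} has, in the center-of-mass frame, the energy $E=\frac12\sum_jk_j^2$ with
\begin{equation}
Lk_j+\varphi(k_j)-q=Lk_j^0,\qquad\sum_j\varphi(k_j)=Nq,\qquad
\varphi(k)=2\arctan\left(2bk+\tan\frac{q_0}{2}\right). \label{BA}
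\end{equation}
Here $q_0$ parametrizes the spin rapidity, and a twist changes only the value of $Nq$ \cite{SS}. With $s=\sin(q_0/2)$ and $c=\cos(q_0/2)$, the Taylor coefficients of $\varphi$ in $k$ are
\begin{equation*}
\varphi_1=4bc^2,\qquad\varphi_2=-8b^2sc^3,\qquad\varphi_3=\tfrac{16}{3}b^3c^4(3-4c^2).
\end{equation*}
Let a bar denote the average over $j$. The second equation in (\ref{BA}) gives $q_0=q-\varphi_2\overline{k^2}+O(b^4)$, so that $\varphi_1=4bz-32b^3z^2(1-z)\overline{k^2}+O(b^5)$. With $L'=L+4bz$, the first equation becomes
\begin{equation*}
L'k_j=Lk_j^0+32b^3z^2(1-z)\overline{k^2}\,k_j-\sum_{n=2}^4\varphi_n\left(k_j^n-\overline{k^n}\right)+O(b^5).
\end{equation*}
Since $p_3=p_5=0$, the energy has no term linear in $\varphi_2$ or $\varphi_4$. Iterating twice in $\varphi_2$ gives the contribution $\frac52\varphi_2^2(p_4-w)/L^2$. Altogether,
\begin{equation}
E=E_0\frac{L^2}{L'^2}+\frac{b^3L^4}{L'^5}\left[\tfrac{16}{3}z^2(4z-3)p_4+32z^2(1-z)w\right]
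+\frac{160b^4}{L^2}z^3(1-z)(p_4-w)+O(b^5).
\end{equation}
We compare this with Eq.~(\ref{magnon}). At order $b^3$, the powers $z^3$, $z^2$ and $z$ give
\begin{equation*}
-8c_3=\tfrac{64}{3}p_4-32w,\qquad8(c_2+c_3)=32w-16p_4,\qquad2c_1-6c_2-c_3=0 ,
\end{equation*}
whose solution is Eq.~(\ref{c}). At order $b^4$ we get $\lambda=-10(p_4-w)/L^2$. This establishes Eq.~(\ref{main}).

As a check, take $A_m=1/g$. Expanding the Lieb-Liniger equations \cite{LL} gives the correction $\frac23(Np_4+3p_2^2)/(g^3L)$ to the hard-rod energy. This equals $Nc_1/(g^3L)$, as required.

\subsection{Effective spin model and phase boundary}
We return to Eq.~(\ref{ABF}) and represent bosons and fermions by $S^z=\pm1/2$. We choose the boundary condition of the fermions so that the closing bond is like the others. Up to a constant,
\begin{equation}
A_m=b\left(X_m+\Delta S_m^zS_{m+1}^z\right)+dZ_m,\qquad
X_m=S_m^xS_{m+1}^x+S_m^yS_{m+1}^y,\qquad Z_m=S_m^z+S_{m+1}^z, \label{XXZ}
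\end{equation}
where $\bar a=(a_1+a_2)/2$, $d=(a_1-a_2)/2$ and $\Delta=2\bar a/b-1$. The term $A_m^3$ is obtained by cubing $a_1$, $a_2$ and $b$ in Eq.~(\ref{ABF}). For $d=0$ the spin commutation rules give
\begin{align}
\sum_mU_m&=b^3\sum_m\left[\tfrac12(1+\Delta^2)X_m+\Delta S_m^zS_{m+1}^z-\Delta\,\mathbf S_m\cdot\mathbf S_{m+2}\right], \label{Uspin}\\
T_m&=b^3\sum_{\mu=x,y,z}j_\mu\,(\tilde{\mathbf S}_{m-1}\times\mathbf S_m)^\mu(\mathbf S_{m+1}\times\tilde{\mathbf S}_{m+2})^\mu , \label{Tspin}
\end{align}
with $(j_x,j_y,j_z)=(1,1,\Delta)$ and $\tilde S^\mu=j_\mu S^\mu$. The $XXZ$ chain thus acquires an isotropic next-nearest-neighbor exchange and a four-spin interaction.

At first order the FM transition lies at $\Delta=1$, that is, at $b=\bar a$. To find its true position for any $d$, we put $b=\bar a+\delta$ with $\delta=O(\epsilon^3)$. At $\delta=0$,
\begin{equation}
A_m=b+dZ_m-be_m ,
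\end{equation}
where $e_m$ is the singlet projector. For given particle numbers $N_1$ and $N_2$, the first-order ground state is the totally symmetric spin state $|\chi_0\rangle$, which obeys $e_m|\chi_0\rangle=0$. It is separated from the other states by a gap of order $\epsilon$. The lowest energy is therefore $\langle\chi_0|H_{\rm eff}|\chi_0\rangle+O(\epsilon^5)$.

Let $\nu=N_1N_2/(N-1)$. In this state $\sum_m\langle P_m^t\rangle=2\sum_m\langle X_m\rangle=2\nu$, and $\langle\hat A\rangle=N_1a_1+N_2a_2+2\nu\delta$. In $Q$ and $\hat J$ we may set $\delta=0$.

A cubic word with at least two factors $e$ has one of them at an end, so its expectation value vanishes. The double commutators then reduce to
\begin{equation*}
[Z_m,X_m]=0,\qquad[Z_{m\pm1},[Z_{m\pm1},X_m]]=X_m,\qquad[Z_{m-1},[Z_{m+1},X_m]]=-X_m ,
\end{equation*}
and we find
\begin{equation}
\sum_m\langle A_m^3\rangle=N_1a_1^3+N_2a_2^3-6bd^2\nu,\qquad
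\sum_m\langle U_m\rangle=2bd^2\nu,\qquad\sum_m\langle T_m\rangle=-bd^2\nu .
\end{equation}
Since $-6c_1+2c_2-c_3=-16w$, it follows that
\begin{equation}
\langle Q\rangle=c_1(N_1a_1^3+N_2a_2^3)-16wbd^2\nu . \label{Qav}
\end{equation}
The current does not contribute, because $\hat J|\chi_0\rangle=-bd\sum_m(S_{m+1}^z-S_m^z)|\chi_0\rangle=0$.

The two pure phases have different densities when $d\neq0$, so coexistence must be examined at fixed pressure $\mathcal P$. Through fourth order, the energy depends on $L$ only through $L+2\langle\hat A\rangle$. Minimizing $E+\mathcal PL$ near the TG length gives the enthalpy
\begin{equation}
G=G_0-2\mathcal P\langle\hat A\rangle+\langle Q\rangle/L+O(\epsilon^5). \label{enthalpy}
\end{equation}
From here on, $G_0$ and $L$ refer to the TG gas at the same pressure, so that $\mathcal P=p_2/L$. If $G_1$ and $G_2$ are the enthalpies of the pure gases, Eq.~(\ref{Qav}) yields
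\begin{gather}
G=\frac{N_1G_1+N_2G_2}{N}-4\mathcal P\,\frac{N_1N_2}{N-1}\,(b-b_c)+O(\epsilon^5), \label{G}\\
b_c=\frac{a_1+a_2}{2}\left[1-\frac{p_2}{N}(a_1-a_2)^2\right]. \label{bc}
\end{gather}

Outside a window of width $O(\epsilon^5)$, the sign of $b-b_c$ decides the phase. For $b>b_c$ the enthalpy is strictly convex in $N_1$, and each composition is stable in some range of the chemical potential difference. For $b<b_c$ it is strictly concave, and only the two pure (FM) states are stable. A regime of partial miscibility, like the one predicted for weakly interacting bosons \cite{NaidonPetrov}, is confined to that window if it exists.

In terms of the parameters $\gamma=g_{bb}/g_{bf}$ and $\gamma'=g_{bb}g_{ff}$ of Ref.~\cite{HPC}, the transition is at
\begin{equation}
\gamma_c=\frac{1+\gamma'}{2}\left[1-\frac{p_2}{N}\frac{(1-\gamma')^2}{g_{bb}^2}+O(\epsilon^4)\right]. \label{gammac}
\end{equation}
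For $\gamma'=1$ this is their value $\gamma_c=1$, where the dual Bose mixture \cite{Cheon} has $SU(2)$ symmetry. For any other $\gamma'$, the mixed phase extends into the region where the $XXZ$ chain predicts ferromagnetism. The shift grows as $\mathcal P^{2/3}$, so compression alone can mix a separated gas. A density-dependent threshold was recently found numerically in the opposite regime of weakly interacting bosons \cite{He}.

\section{Spin-$1/2$ Fermi gas beyond first order}
For fermions with s-wave coupling $g_{\uparrow\downarrow}$ and p-wave couplings $g_{\uparrow\uparrow}$ and $g_{\downarrow\downarrow}$, the bond matrix is
\begin{equation}
A_m=g_{\uparrow\uparrow}P_m^{\uparrow\uparrow}+g_{\downarrow\downarrow}P_m^{\downarrow\downarrow}+\frac{e_m}{g_{\uparrow\downarrow}} .
\end{equation}
Equation (\ref{main}) applies without change. For even $N$, rotating every second spin by $\pi$ about the $z$ axis turns $e_m$ into $P_m^t$. We recover Eq.~(\ref{XXZ}) with $b=1/g_{\uparrow\downarrow}$ and $\Delta=\xi_1+\xi_2-1$, where $\xi_1=g_{\uparrow\downarrow}g_{\uparrow\uparrow}$ and $\xi_2=g_{\uparrow\downarrow}g_{\downarrow\downarrow}$. By Eq.~(\ref{bc}), the AFM-FM transition is at
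\begin{equation}
\frac{\xi_1+\xi_2}{2}=1+\frac{p_2}{N}(g_{\uparrow\uparrow}-g_{\downarrow\downarrow})^2+O(\epsilon^4). \label{xic}
\end{equation}
For $\xi_1=\xi_2=\xi$, Eq.~(\ref{Uspin}) gives the next-nearest-neighbor coupling $c_2(1-2\xi)/(Lg_{\uparrow\downarrow}^3)$. It frustrates the AFM chain for $\xi<1/2$, and the p-wave interaction reverses its sign at $\xi=1/2$.

The local couplings have finite limits for large $N$ at fixed density $n$. With $k_F=\pi n$ and $\mathcal P=nk_F^2/3$, we have $p_2/N\to k_F^2/3$ and
\begin{equation}
\frac QL\to\frac{2}{15}\mathcal Pk_F^2\sum_m\left(8A_m^3+3U_m-2T_m\right). \label{Qinf}
\end{equation}
This limit is taken order by order, since our error estimate is not uniform in $N$. The third-order energy of the balanced gas then requires only $XXZ$ correlation functions on four consecutive sites, which are known \cite{Kato}.

Equation (\ref{Qinf}) can be tested in a state very different from the one used to fix the coefficients. Without p-wave interactions, the balanced gas is in the ground state of the Heisenberg antiferromagnet. There $\langle e_m\rangle=\ln2$ and \cite{Takahashi,Muramoto}
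\begin{equation*}
\langle\mathbf S_m\cdot\mathbf S_{m+2}\rangle=\tfrac14-4\ln2+\tfrac94\zeta(3),\qquad
\langle(\mathbf S_{m-1}\times\mathbf S_m)\cdot(\mathbf S_{m+1}\times\mathbf S_{m+2})\rangle=\tfrac12\ln2-\tfrac38\zeta(3).
\end{equation*}
Hence $\langle U_m\rangle=b^3[\frac94\zeta(3)-3\ln2]$ and $\langle T_m\rangle=b^3[\frac38\zeta(3)-\frac12\ln2]$. The terms in $\ln2$ cancel in Eq.~(\ref{Qinf}), and we obtain
\begin{equation}
\frac EN=\frac{\pi^2n^2}{6}\left[\frac{1}{(1+2nb\ln2)^2}+\frac{8\pi^2\zeta(3)}{5}(nb)^3+\dots\right].
\end{equation}
This is the known strong-coupling expansion of the Gaudin-Yang model \cite{GuanMa}.

A simple nonintegrable example is one impurity at rest in an interacting bath. The bath parameter $a$ is $g_{\uparrow\uparrow}$ for fermions and $1/g_{bb}$ for bosons. Since $a_2$ plays no role when $N_2=1$, we may put $a_1=a$ and $a_2=2b-a$ in Eq.~(\ref{Qav}) for any ratio $b/a$. By Eq.~(\ref{enthalpy}), replacing one bath particle by the impurity changes the enthalpy by
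\begin{equation}
G_{\rm imp}=-4\mathcal P(b-a)+\frac{2c_1(b^3-a^3)+4(p_4-w)\,b(b-a)^2}{L}+O(\epsilon^5).
\end{equation}
For large $N$ the second term tends to $\frac{16}{15}\mathcal Pk_F^2[2(b^3-a^3)+b(b-a)^2]$. It connects the two solvable cases $a=0$ and $a=b$.

\section{Summary}
In summary, we have extended the spin-chain description of uniform one-dimensional mixtures with s-wave and p-wave contact interactions to fourth order. The Hamiltonian (\ref{main}) has elementary coefficients, requires no integrability, and gives the whole lowest multiplet with a fifth-order error at each fixed $N$. For two components it contains next-nearest-neighbor and four-spin exchange. It also shows that unequal intra-component couplings move the magnetic transition according to Eqs.~(\ref{gammac}) and (\ref{xic}). The closed form relies on the symmetry of the ring. Explicit coefficients for a trapped gas, and an error bound uniform in $N$, are not obtained here.

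\appendix
\section{Error of the variational calculation}
We first solve Eq.~(\ref{rec}). Let $v_m$ be the vertex of $\Omega$ with $r_m=L$, and put $\Pi_m=-(2/L)(x-v_m)\cdot\nabla$. This vector field is tangent to every wall except wall $m$, where it differs from $D_m$ by a tangent field. Also $[H_0,\Pi_m]=-4H_0/L$. Therefore
\begin{equation*}
\Psi_1=\sum_mA_m\left(\Pi_m-\langle\Psi_0,\Pi_m\Psi_0\rangle\right)\Psi_0,\qquad h_1=-4E_0\hat A/L ,
\end{equation*}
and $\Psi_1$ is smooth.

The boundary values $A_mD_m\Psi_1$ of $\Psi_2$ agree wherever two walls meet. At $r_m=r_{m+1}=0$ three particles coincide, $\Psi_0$ vanishes to third order, and both values are zero. For nonadjacent walls $m$ and $n$ we write $\Psi_0=r_mr_nf$. The two values are then $4fA_mA_n$ and $4fA_nA_m$, which are equal. The boundary data are thus Lipschitz on $\partial\Omega$.

Since $E_0$ is a simple Dirichlet eigenvalue, the Fredholm alternative gives a unique $h_2$ and a unique $\Psi_2\in H^1(\Omega)$. We now use Ne\v{c}as' regularity theorem (Ref.~\cite{McLean}, Theorem 4.24). It states that on a bounded Lipschitz domain, an $H^1$ function with square-integrable Laplacian and boundary values in $H^1(\partial\Omega)$ has a normal derivative in $L^2(\partial\Omega)$. Applied to the coefficient of each word, it shows that $D_m\Psi_2=O(\epsilon^2)$ in $L^2$ on wall $m$.

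The form $\mathcal E$ is bounded above by the Dirichlet form, and below by the form with every $A_m$ replaced by the number $\epsilon L$. The eigenvalues of the latter increase to the Dirichlet eigenvalues as $\epsilon\to0$. For small $\epsilon$, exactly $n_s$ eigenvalues therefore lie near $E_0$, and all others exceed a fixed $E_*>E_0$.

Put $h'=E_0+h_1+h_2$. Equation (\ref{rec}) gives $H_0\Phi-\Phi h'=O(\epsilon^3)$. For any $f$ in the form domain, Eq.~(\ref{green}) then gives
\begin{equation}
\mathcal E[f,\Phi]-\langle f,\Phi\rangle h'=\langle f,O(\epsilon^3)\rangle-\sum_m(f,D_m\Psi_2)_m . \label{res}
\end{equation}
Split $\Phi=\Phi_\parallel+\Phi_\perp$ with the spectral projector of the $n_s$ lowest levels, and let $t=\mathrm{Tr}\,\mathcal E[\Phi_\perp,\Phi_\perp]$. The squared norm of $\Phi_\perp$ is at most $t/E_*$ in $\Omega$ and at most $\epsilon Lt$ on the walls. Taking $f=\Phi_\perp$ and the trace in Eq.~(\ref{res}), we find
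\begin{equation*}
\left(1-\|h'\|/E_*\right)t\leq C\epsilon^{5/2}t^{1/2},
\end{equation*}
where $C$ depends only on $N$, $n_s$ and $L$. Thus $t=O(\epsilon^5)$.

It follows that $\mathcal M$ and $\mathcal N=1+O(\epsilon^2)$ differ by $O(\epsilon^5)$ from the corresponding matrices of $\Phi_\parallel$. The columns of $\Phi_\parallel$ span the exact multiplet, which proves the claim about $h$. The same argument applies to $\Psi'$, with Eq.~(\ref{mismatch}) supplying the boundary term.

\section{Structure of the fourth order}
Here we work with the abstract letters $A_m$ and drop all words of degree five or more. We construct a Bethe solution after imposing some extra relations on the letters. We then show that nothing was lost by imposing them.

\subsection{Yang-Baxter defect}
The collision matrix of Eq.~(\ref{model}) is $Y_m(u)=(1+uA_m)/(1-uA_m)$. Put $x=2A_m$, $y=2A_{m+1}$, $s=u+v$ and $t=(u-v)/2$, so that $\ln Y_m(u)=ux+u^3x^3/12$. The Baker-Campbell-Hausdorff formula gives
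\begin{align*}
\ell\equiv\ln\left[Y_m(u)Y_{m+1}(s)Y_m(v)\right]={}&s(x+y)+ts[x,y]\\
&+\left(\frac{t^2s}{2}-\frac{s^3}{24}\right)\mathrm{ad}_x^2y+\frac{s^3}{12}\mathrm{ad}_y^2x+\frac{(u^3+v^3)x^3+s^3y^3}{12}\\
&+\left(\frac{t^3s}{6}-\frac{ts^3}{24}\right)\mathrm{ad}_x^3y+\frac{ts^3}{12}[x,\mathrm{ad}_y^2x+y^3]+\left(\frac{t^3s}{12}+\frac{ts^3}{16}\right)[x^3,y],
\end{align*}
where $\mathrm{ad}_xy=[x,y]$. The other side of the Yang-Baxter equation, $\ell'=\ln[Y_{m+1}(v)Y_m(s)Y_{m+1}(u)]$, follows from $x\leftrightarrow y$ and $t\to-t$. Using $s^2-4t^2=4uv$ and $[x,\mathrm{ad}_y^2x]=-[y,\mathrm{ad}_x^2y]$, we obtain
\begin{gather}
\ell-\ell'=-2uv(u+v)\left(R_m+\frac{u-v}{3}[A_m-A_{m+1},R_m]\right),\\
R_m=2[A_m+A_{m+1},J_m]+A_m^3-A_{m+1}^3 .
\end{gather}
The equation $R_m=0$ is a case of Reshetikhin's condition \cite{KS}. Note that $R_m$ is even under reversal of words and odd under $A_m\leftrightarrow A_{m+1}$.

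Let $\mathcal B$ be the complex algebra in which we impose $R_m=0$ for all $m$, and also $[\hat A,F]=0$ for every cubic $F$. These relations do not affect degrees below three. The Yang-Baxter equation holds in $\mathcal B$.

\subsection{Bethe solution in $\mathcal B$}
We follow Yang's construction \cite{Yang}, in the language of reflection groups \cite{GS}. Let $\kappa_1,\dots,\kappa_N$ be commuting variables with zero sum, and let $s_m$ exchange $\kappa_m$ and $\kappa_{m+1}$. On polynomials with coefficients in $\mathcal B$, define
\begin{equation*}
(\sigma_mf)(\kappa)=Y_m(\kappa_{m+1}-\kappa_m)f(s_m\kappa),\qquad m=1,\dots,N .
\end{equation*}
These operators square to one, obey the braid relation when adjacent, and commute otherwise. They therefore represent the affine symmetric group, which is the semidirect product of $S_N$ and a lattice of translations.

Let $B(\kappa)=1+\dots$ be the average of the constant $1$ over the group $S_N$ generated by $\sigma_1,\dots,\sigma_{N-1}$. Then $\sigma_mB=B$ for $m<N$. This is exactly the condition for
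\begin{equation}
\Phi_B=\sum_{\tau\in S_N}\mathrm{sgn}(\tau)\,B(\tau\kappa)\,e^{(\tau\kappa)\cdot x} \label{PhiB}
\end{equation}
to satisfy Eq.~(\ref{model}) on the walls $m<N$.

After conjugation by $B$, the group $S_N$ acts by plain permutations. The lattice translation obtained by composing $\sigma_N$ with the transposition $(1N)$ acts as multiplication by
\begin{equation*}
V_{1N}(\kappa)=B(\kappa)^{-1}Y_N(\kappa_1-\kappa_N)B(s_N\kappa).
\end{equation*}
Its images $V_{ij}$ under permutations commute and obey $V_{ij}V_{jl}=V_{il}$. Hence $\ln V_{ij}=\theta_i-\theta_j$, with $\theta_i=N^{-1}\sum_j\ln V_{ij}$ and $V_{ii}=1$. The condition on wall $N$ holds if $V_{ij}e^{(\kappa_i-\kappa_j)L}=1$ for all $i,j$. It is enough to require
\begin{equation}
L\kappa_j+\theta_j(\kappa)=iLk_j^0+\text{const}. \label{formalBA}
\end{equation}

The polynomial $\theta_j$ is symmetric in the variables other than $\kappa_j$, and each of its terms has the same degree in $\kappa$ as in the letters. Apart from a term independent of $j$,
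\begin{equation*}
\theta_j=C_1\kappa_j+C_2\kappa_j^2+C_3\kappa_j^3+C_3'\kappa_j\sum_l\kappa_l^2+\theta_j^{(4)},
\end{equation*}
where the index on $C$ gives its degree. In degree one there is no ordering problem, and comparison with $h_1$ gives $C_1=2\hat A$.

For commuting letters $\ln V_{ij}$ is a sum of odd functions $\ln Y_m$. Thus $C_2$ vanishes in that case and has the form $\sum_m\mu_mJ_m$. The cubic part of $[\theta_i-\theta_j,\theta_i-\theta_l]=0$ gives $[\hat A,C_2]=0$ in $\mathcal B$. Now
\begin{equation*}
[\hat A,J_m]=T_{m+1}-T_m+[A_m+A_{m+1},J_m],
\end{equation*}
and no $R_n$ contains three different letters. The $T_m$ must cancel, so $C_2$ is a multiple of $\hat J$.

By the definition of $\mathcal B$, $C_1$ also commutes with $C_3$ and $C_3'$. All other commutators of the coefficients have degree at least five. We can therefore solve Eq.~(\ref{formalBA}) by iteration in the commutative algebra that they generate. We insert the solution in Eq.~(\ref{PhiB}), with the $\kappa_j$ placed to the right of the coefficients of $B$. Then $\Phi_B$ obeys all boundary conditions, and $H_0\Phi_B=\Phi_Bh_B$ with $h_B=-\frac12\sum_j\kappa_j^2$.

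The terms linear in $C_2$ or $\theta^{(4)}$ drop out of $h_B$, because the set of $k_j^0$ is symmetric about zero. Dividing Eq.~(\ref{formalBA}) by $L+C_1$ fixes the dependence on $C_1$, and we get
\begin{equation}
h_B=\frac{E_0}{(1+2\hat A/L)^2}+\frac{Q_B}{L(1+2\hat A/L)^5}+\lambda\hat J^2 . \label{hB}
\end{equation}
Here $Q_B$ is a combination of $C_3$ and $C_3'$, and $\lambda$ is a number.

\subsection{Comparison with the variational Hamiltonian}
Put $\tilde\Phi=\Phi_Bg^{-1}$ and $\tilde h=gh_Bg^{-1}$, where $g=\langle\Psi_0,\Phi_B\rangle$. By uniqueness in Eq.~(\ref{rec}), the difference $\Xi=\tilde\Phi-\Phi$ has degree at least three. It is orthogonal to $\Psi_0$. On wall $m$ it equals $A_m(D_m\tilde\Phi-\eta_m)$, and the bracket has degree at least two.

We evaluate boundary terms as in Eq.~(\ref{MN}), so that no inverse of $A_m$ appears. Then $\mathcal E[\Xi,\Xi]$ has degree at least five and is dropped. Green's formula gives $\mathcal E[f,\tilde\Phi]=\langle f,\tilde\Phi\rangle\tilde h$ for $f=\Phi$ and $f=\Xi$, and hence
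\begin{equation*}
\mathcal M=\mathcal E[\Phi,\tilde\Phi]-\mathcal E[\tilde\Phi,\Xi]
=\mathcal N\tilde h+\langle\Phi,\Xi\rangle\tilde h-\tilde h^\dagger\langle\tilde\Phi,\Xi\rangle .
\end{equation*}
The last two products both equal $E_0\langle\Psi_1,\Xi\rangle$ and cancel. Thus $h=Wh_BW^{-1}$ in $\mathcal B$, for some $W=1+W_1+W_2+\dots$.

By Sec.~II B, $h$ and $h_B$ agree through degree two. This gives $[W_1,\hat A]=0$. Since the $J_m$ are linearly independent, $W_1$ is a multiple of $\hat A$. It commutes with $h_B$, so we may take $W_1=0$.

In degree three, $Q-Q_B$ is then a multiple of $[W_2,\hat A]$. In degree four, $h-h_B$ is a combination of $[W_3,\hat A]$ and $[W_2,\hat A^2]=[\{W_2,\hat A\},\hat A]$, which both vanish in $\mathcal B$. For the same reason $\{\hat A,Q_B\}=\{\hat A,Q\}$. In $\mathcal B$, therefore, $h$ has the form (\ref{main}) with the coefficient $\lambda$ for $\hat J^2$.

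We now remove the extra relations. Let $\Gamma$ be the quartic part of the difference between $h$ and that expression, in the original algebra. It is a combination of $A_nR_m$, $R_mA_n$ and a commutator $[\hat A,F]$. Taking real parts of the coefficients, we may assume that they and $\lambda$ are real. The element $\Gamma$ is invariant under reversal, rotations and reflections. Averaging over these operations gives
\begin{equation*}
\Gamma=[\hat A,F]+\sum_{n,m}\beta_{n-m}\{A_n,R_m\},\qquad F^\dagger=-F,\qquad\beta_j=-\beta_{1-j}.
\end{equation*}

By Eq.~(\ref{scalar}), $\Gamma$ vanishes for commuting letters, so
\begin{equation*}
\sum_{n,m}\beta_{n-m}\,\alpha_n\left(\alpha_m^3-\alpha_{m+1}^3\right)=0 .
\end{equation*}
The monomials $\alpha_n\alpha_m^3$ are independent. Hence $\beta_j$ is constant, and $\beta_j=-\beta_{1-j}$ makes it zero. The remaining term $[\hat A,F]$ is cancelled by conjugating $h$ with the unitary operator $\exp(-LF/4E_0)$. This changes nothing else below degree five, which completes the proof.

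\end{document}
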